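\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IG}{\mathbb{G}_{\mathrm m}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pure}{{\operatorname{pure}}}
\newcommand{\rd}{{\operatorname{red}}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of binomial desingularization]{A short proof of the desingularization of binomial varieties by toric Artin stacks}
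\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Abramovich and Schober on resolving binomial arrangements and binomial subschemes by a single fantastack, over an algebraically closed field of any characteristic. The proof uses one vertex of the Newton polyhedron for each chart and one lattice basis for each point. It needs no description of facets, no Minkowski sums and no Jacobian matrices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abramovich and Schober \cite{AS} proved that finitely many binomials in affine space are resolved in one step by the smooth toric Artin stack attached to the dual fan of their product. We give a simpler proof of this theorem, and of its companion for binomial ideals, starting from the definition of the stack.

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$.

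\subsection{Key ingredients: a vertex and a basis}
Both theorems follow from two elementary facts.

The first is Proposition~\ref{Prop:factor}. On each chart, a vertex of the Newton polyhedron shows that the proper transform of the product lies outside the ideal of the non-invertible coordinates. Its factors must then lie outside this ideal too, so each of them has an invertible term.

The second is Lemma~\ref{Lem:local}. Near any of its zeros, a binomial with an invertible term is a unit times $t^D-1$, where $t^D$ is a character of a torus. A basis of the character lattice adapted to the vectors $D$ gives local coordinates in which all the required smoothness statements can be read off.

\subsection{Setup: binomials, fans and problematic primes}\label{Sec:setup}
A \emph{binomial} is a nonzero scalar multiple of $x^A-\lambda x^B$, with $A\neq B$ and $\lambda\in K^\times$. We call $A-B$ its \emph{exponent vector}, and we call the binomial \emph{pure} if its two terms are coprime.

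Fix binomials $f_1,\ldots,f_a\in K[x]=K[x_1,\ldots,x_m]$, with exponent vectors $d_1,\ldots,d_a$. We also allow some $f_j$ to be monomials, and then put $d_j=0$. Write $\Sigma_f$ for the dual fan of the Newton polyhedron of $f_1\cdots f_a$. It subdivides the fan $\Sigma_0$ of $\IA^m$. Every subdivision $\Sigma$ of $\Sigma_0$ has a fantastack
\[
\rho\colon \cF_{\Sigma,\beta}\longrightarrow\IA^m,
\]
where $\beta$ is always given by the primitive generators of the rays of $\Sigma$.

As in \cite[Observation~3.3]{AS}, a prime is \emph{problematic} if, for some family $(f_j)_{j\in J}$ with a common zero in the torus, the rank of $(d_j)_{j\in J}$ drops modulo that prime. These primes form a finite set $\cE$. Omitting the condition on common zeros gives a finite set that depends on the exponents alone. That set contains $\cE$, so it may be used below instead.

\subsection{Main result on arrangements}
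The following is \cite[Theorem~5.4]{AS}. Sch\"on and simple arrangements are recalled in Section~\ref{Sec:local}.

\begin{MainThm}[See Theorem~\ref{Thm:Atext}]\label{Thm:A}
Put $X=V(f_1\cdots f_a)\subset\IA^m$. For every subdivision $\Sigma$ of $\Sigma_f$, including $\Sigma_f$ itself, $\rho^{-1}(X)_\rd$ is a sch\"on arrangement of smooth binomials on $\cF_{\Sigma,\beta}$. When $p\notin\cE$, it induces a simple arrangement.
\end{MainThm}

\subsection{Main result on binomial subschemes}
A subscheme defined by binomials is \emph{purely binomial} if none of its associated points lies on the toric boundary. For $X\subset\IA^m$, let $X^\pure$ be the schematic closure of $X\cap\IG^m$. A reduced subscheme of a smooth scheme is in \emph{simple normal position} if its irreducible components are smooth and it is, in suitable formal coordinates at each point, a union of coordinate subspaces. The following is \cite[Theorem~6.1]{AS}.

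\begin{MainThm}[See Theorem~\ref{Thm:Btext}]\label{Thm:B}
Put $X=V(f_1,\ldots,f_a)\subset\IA^m$, and let $p$ be arbitrary.
\begin{enumerate}
\item On $\cF_{\Sigma_f,\beta}$, the proper transform of $X^\pure$ is purely binomial and sch\"on, and has smooth reduction.
\item For some subdivision $\Sigma$ of $\Sigma_f$, whose number of cones is bounded in terms of $m$ and $a$ alone, $\rho^{-1}(X)_\rd$ is in simple normal position on $\cF_{\Sigma,\beta}$.
\end{enumerate}
\end{MainThm}

\subsection{Remarks on the simplification}
\begin{enumerate}
\item The proof in \cite{AS} classifies the facets of the Newton polyhedron of one binomial, writes down the matrix of their normals, and computes the resulting substitution. It then passes to finer fans, and reaches the product through Minkowski sums. Proposition~\ref{Prop:factor} replaces all these steps. It treats every factor and every subdivision at once, without finding any ray.

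\item Three further arguments are used in \cite{AS}: homogeneity, for the smoothness of reduced cosets; a Jacobian computation, for clean intersections; and a final check of simple normal position, which is left to the reader. All three are replaced by the inclusions \eqref{Eq:sandwich} in Lemma~\ref{Lem:local}.
\end{enumerate}

\subsection{Prior work}
Resolution of binomial varieties by a smooth fan compatible with the hyperplanes $d_j^\perp$ goes back to Gonz\'alez P\'erez and Teissier \cite{GPT}, \cite[Section~6]{Teissier}. De Concini and Gaiffi \cite{DCG} obtain cleanly intersecting arrangements in the same way on smooth complex toric varieties. The computation with a vertex in Proposition~\ref{Prop:factor} is the usual first step in resolving a Newton non-degenerate polynomial; see \cite{Varchenko}, and \cite{AQ,Quek} for stacks. We apply it to a product, which may well be degenerate, and then pass to the factors.

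The separation of variables that opens Lemma~\ref{Lem:local} is used in \cite[Section~6]{AS}. It also appears in work of Shibuta \cite[Sections~2 and~3]{Shibuta}, who uses smooth fans over $\mathbb C$ and linearizes binomials by formal logarithms. Changing the lattice basis to study a binomial ideal on a torus is standard; see \cite[Section~2]{ES}. In Theorem~\ref{Thm:B}(2), the idea of ordering the monomial factors and the decomposition \eqref{Eq:union} come from \cite{AS}. Ordering monomials by the hyperplanes dual to their differences is a device found in \cite{Teissier}. None of the results of these papers is assumed below.

\subsection{Summary}
Section~\ref{Sec:atlas} describes the stack in coordinates. The two ingredients are proved in Sections~\ref{Sec:local} and~\ref{Sec:factor}. We deduce Theorem~\ref{Thm:A} in Section~\ref{Sec:arr} and Theorem~\ref{Thm:B} in Section~\ref{Sec:ideal}.

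\section{Fantastacks in coordinates}\label{Sec:atlas}

Let $\Sigma$ be a rational fan with support $\IR^m_{\geq0}$. Let $v_1,\ldots,v_n$ be the primitive generators of its rays, numbered so that $v_1,\ldots,v_m$ is the standard basis. They are the columns of $\beta\colon\IZ^n\to\IZ^m$. For $u\in\IZ^m$ put
\[
\hat u=(u\cdot v_1,\ldots,u\cdot v_n)\in\IZ^n .
\]
The first $m$ entries of $\hat u$ are those of $u$. Hence the linear map $u\mapsto\hat u$ is injective, and remains so over every field.

On $\IA^n$, with coordinates $z_1,\ldots,z_n$, consider the \emph{charts}
\[
U_\sigma=\{z_i\neq0\text{ whenever }v_i\notin\sigma\},\qquad \sigma\in\Sigma,
\]
and their union $U$. Define $\pi\colon U\to\IA^m$ by $\pi^*x^u=z^{\hat u}$. Then $\pi^{-1}(\IG^m)=\IG^n$, and the kernel of $\pi\colon\IG^n\to\IG^m$ is a torus $G\simeq\IG^{n-m}$.

\begin{Def}[{\cite[Definition~4.1 and Remark~4.2]{GS}}]
The \emph{fantastack} of $\Sigma$ is $\cF_{\Sigma,\beta}=[U/G]$. The morphism $\rho$ is induced by the $G$-invariant morphism $\pi$.
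\end{Def}

Closed substacks of $\cF_{\Sigma,\beta}$ correspond to $G$-invariant closed subschemes of the smooth atlas $U$, and $\rho^{-1}(X)$ corresponds to $\pi^{-1}(X)$. Reductions, closures, intersections and local properties are read off on $U$. So are irreducible and connected components, because $G$ is connected. We therefore work on $U$ from now on. A regular system of parameters at a closed point gives \'etale coordinates on a neighborhood, so it suffices to construct local coordinates at closed points.

For $0\neq f\in K[x]$ we write
\[
\pi^*f=\mu_f\, f',
\]
where $\mu_f$ is a monomial and $f'\in K[z]$ is divisible by no variable. Since $u\mapsto\hat u$ is injective, the terms of $f'$ correspond bijectively to those of $f$. If $f$ is a binomial with exponent vector $d$, then $f'$ is a pure binomial with exponent vector $\hat d$. If $f$ is a monomial, then $f'$ is a nonzero constant.

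\section{Sch\"on binomials: local structure}\label{Sec:local}

\subsection{Sch\"on and simple arrangements}
We use the notions of \cite[Section~3]{AS}, where the word sch\"on is adapted from \cite{Tevelev}.

\begin{Def}
A pure binomial in $K[z]$ is \emph{sch\"on} if on each chart one of its terms is invertible. After division by that term, its equation reads $z^D=\lambda$, with $z^D$ a regular monomial on the chart. Monomials, and monomial multiples of sch\"on pure binomials, are also called sch\"on.

A \emph{sch\"on arrangement} is a union of hypersurfaces with sch\"on equations. A purely binomial subscheme is \emph{sch\"on} if it is cut out by sch\"on pure binomials and its reduction is smooth and transversal to the torus orbits.
\end{Def}

\begin{Def}
Given a reduced divisor, take all scheme-theoretic intersections of its irreducible components, and let $\{S_i\}$ be their connected components. The divisor \emph{induces a simple arrangement} if the $S_i$ are smooth and each $S_i\cap S_j$ is smooth, has tangent spaces $TS_i\cap TS_j$, and is a disjoint union, possibly empty, of some $S_k$.
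\end{Def}

\begin{Obs}\label{Obs:simple}
It suffices that all scheme-theoretic intersections of irreducible components be smooth. Indeed, $S_i$ and $S_i\cap S_j$ are open and closed in such intersections, and the condition on tangent spaces holds for any scheme-theoretic intersection.
\end{Obs}

\subsection{Coordinates at a point}

\begin{Lem}\label{Lem:local}
Let $q\in K^n$ and $I=\{i\mid q_i=0\}$. Let $g_1,\ldots,g_b\in K[z]$ be binomials that vanish at $q$, each having a term that does not vanish at $q$. Let $D_j$ be the exponent vector of $g_j$, and let $r_k$ be the rank of $D_1,\ldots,D_k$ over $\IQ$.
\begin{enumerate}
\item The variables $z_i$, $i\in I$, do not occur in any $g_j$.
\item The local ring $\cO_{\IA^n,q}$ has a regular system of parameters $(z_i)_{i\in I},y_1,\ldots,y_\ell$ such that
\[
\sqrt{\langle g_1,\ldots,g_k\rangle}=\langle y_1,\ldots,y_{r_k}\rangle\qquad\text{for all }0\leq k\leq b.
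\]
\item If $D_1,\ldots,D_k$ also have rank $r_k$ over $K$, then $\langle g_1,\ldots,g_k\rangle=\langle y_1,\ldots,y_{r_k}\rangle$.
\end{enumerate}
\end{Lem}

\begin{proof}
The two terms of $g_j$ cancel at $q$, so neither vanishes there. This gives (1). Thus $D_j$ lies in the lattice $L$ of vectors in $\IZ^n$ supported outside $I$. For $D\in L$ put $t^D=z^D/q^D$. Then $g_j$ is a unit times $t^{D_j}-1$.

Let $L_k=L\cap(\IQ D_1+\cdots+\IQ D_k)$. The successive quotients of $0=L_0\subset\cdots\subset L_b\subset L$ are torsion free. Hence $L$ has a basis $\gamma_1,\ldots,\gamma_\ell$ whose first $r_k$ members form a basis of $L_k$, for every $k$. The $t^{\gamma_h}$ are coordinates on the torus of the variables outside $I$, and they equal $1$ at $q$. So the functions $y_h=t^{\gamma_h}-1$ complete $(z_i)_{i\in I}$ to a regular system of parameters.

Fix $k$, and let $N$ be the order of the finite group $Q=L_k/(\IZ D_1+\cdots+\IZ D_k)$. Modulo any ideal, the vectors $D$ with $t^D\equiv1$ form a subgroup of $L$. Therefore
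\begin{equation}\label{Eq:sandwich}
\big\langle (1+y_h)^N-1 \mid h\leq r_k\big\rangle
\ \subset\ \langle g_1,\ldots,g_k\rangle
\ \subset\ \langle y_h\mid h\leq r_k\rangle .
\end{equation}
The ideal on the right is prime, and $(1+y_h)^N-1$ is a unit times a power of $y_h$. This proves (2). In case (3), the vectors $D_1,\ldots,D_k$ span $L_k\otimes K$, so $Q\otimes K=0$ and $N\neq0$ in $K$. Then $(1+y_h)^N-1$ is a unit times $y_h$, and both inclusions are equalities.
\end{proof}

Note that the lemma applies to any sch\"on pure binomials at any common zero in $U$.

\section{Transforming a single factor}\label{Sec:factor}

For $w\in\IR^m_{\geq0}$, the \emph{$w$-weight} of $x^u$ is $u\cdot w$. Let $0\neq F\in K[x]$. Each vertex $u$ of the Newton polyhedron of $F$ is the exponent of a term of $F$. By definition, the maximal cones of the \emph{dual fan} of $F$ are the cones
\[
\sigma_u=\{w\in\IR^m_{\geq0}\mid \text{no term of $F$ has smaller $w$-weight than }x^u\}
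\]
attached to these vertices.

\begin{Prop}\label{Prop:factor}
Let $\Sigma$ subdivide the dual fan of $F$, and let $f\in K[x]$ divide $F$. Then on each chart $U_\sigma$ some term of $f'$ is invertible. In particular, if $f$ is a binomial, then $f'$ is sch\"on.
\end{Prop}

\begin{Ex}
Take $F=(x_1^2-x_2^3)(x_1-x_2)$. Its dual fan has the additional rays $v_3=(3,2)$ and $v_4=(1,1)$, and
\[
F'=(z_1^2-z_2^3z_4)(z_1z_3-z_2).
\]
The cone spanned by $v_3,v_4$ belongs to the vertex $(2,1)$. This vertex gives the term $-z_1^2z_2$ of $F'$, so $F'\notin\langle z_3,z_4\rangle$. Each factor must then have a term free of $z_3$ and $z_4$. These terms are $z_1^2$ and $-z_2$, and they are invertible on the chart $\{z_1z_2\neq0\}$.
\end{Ex}

\begin{proof}[Proof of Proposition~\ref{Prop:factor}]
A polynomial has a term invertible on $U_\sigma$ if and only if it lies outside the ideal $\mathfrak p=\langle z_i\mid v_i\in\sigma\rangle$ of $K[z]$. Choose a vertex $u$ with $\sigma\subset\sigma_u$. For each $v_i\in\sigma$, the least exponent of $z_i$ among the terms of $\pi^*F$ is $u\cdot v_i$. So the term of $F'$ coming from $x^u$ contains none of these $z_i$, and $F'\notin\mathfrak p$. Now $f'$ divides $\mu_FF'$ and is coprime to $\mu_F$, so it divides $F'$. Hence $f'\notin\mathfrak p$.
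\end{proof}

\section{Arrangements of finitely many binomials}\label{Sec:arr}

\begin{Thm}[Theorem~\ref{Thm:A}]\label{Thm:Atext}
Let $X=V(f_1\cdots f_a)$, and let $\Sigma$ subdivide $\Sigma_f$.
\begin{enumerate}
\item Each $\pi^*f_j$ is sch\"on. Every irreducible component of $\rho^{-1}(X)_\rd$ is smooth, and is defined by a variable or by a sch\"on pure binomial.
\item If $p\notin\cE$, then $\rho^{-1}(X)_\rd$ induces a simple arrangement.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) The first assertion is Proposition~\ref{Prop:factor} for $F=f_1\cdots f_a$. A nonconstant $f_j'$ is pure, so up to a scalar it equals $z^{eA}-\lambda z^{eB}$ with $e\geq1$ and $A-B$ primitive. It is therefore a product of $e$ sch\"on pure binomials $z^A-\zeta z^B$, possibly repeated. Each of these is irreducible, because no variable divides it and $z^{A-B}$ is a coordinate on the torus. Each defines a smooth hypersurface in $U$ by Lemma~\ref{Lem:local}(3), because a primitive vector is nonzero over $K$. The remaining components come from the monomials $\mu_{f_j}$ and are coordinate hyperplanes.

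(2) For $J\subset\{1,\ldots,a\}$ and $P\subset\{1,\ldots,n\}$, consider the scheme
\[
Z_{J,P}=V(f_j',\,z_i\mid j\in J,\ i\in P)\subset U,
\]
and let $q$ be a closed point of it. By Lemma~\ref{Lem:local}(1), the $f_j'$, $j\in J$, still vanish when we replace the zero coordinates of $q$ by $1$. So the $f_j$, $j\in J$, have a common zero in the torus. As $p\notin\cE$, the family $(d_j)_{j\in J}$ has the same rank over $K$ as over $\IQ$, and hence so does $(\hat d_j)_{j\in J}$. By Lemma~\ref{Lem:local}(3), $Z_{J,P}$ is cut out at $q$ by part of a regular system of parameters. Thus every $Z_{J,P}$ is smooth.

In particular each $V(f_j')\subset U$ is smooth, so its irreducible components are open and closed in it. Any intersection of components of $\pi^{-1}(X)_\rd$ is therefore open and closed in some $Z_{J,P}$, and so is smooth. Observation~\ref{Obs:simple} finishes the proof.
\end{proof}

\section{Binomial subschemes}\label{Sec:ideal}

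\begin{Thm}[Theorem~\ref{Thm:B}]\label{Thm:Btext}
Let $X=V(f_1,\ldots,f_a)$.
\begin{enumerate}
\item For every subdivision $\Sigma$ of $\Sigma_f$, the proper transform of $X^\pure$ is $V(f_1',\ldots,f_a')$. It is purely binomial and sch\"on.
\item Let $S$ be the set of exponents of the terms of $f_1,\ldots,f_a$. Let $\Sigma$ be the fan obtained by cutting $\IR^m_{\geq0}$ along the hyperplanes $(u-u')^\perp$, for distinct $u,u'\in S$. Then $\Sigma$ subdivides $\Sigma_f$, it has at most $(2a)!$ maximal cones and at most $\binom{m+a(2a-1)}{m-1}$ rays, and $\rho^{-1}(X)_\rd$ is in simple normal position.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Put $Y=V(f_1',\ldots,f_a')\subset U$. Its equations are sch\"on by Proposition~\ref{Prop:factor}, so Lemma~\ref{Lem:local} applies at each closed point $q\in Y$. By part (1) of the lemma, $Y$ is near $q$ the product of $\IA^I$ with a subscheme of the torus of the other variables. So $z_1\cdots z_n$ is not a zero divisor on $Y$. This says that $Y$ is purely binomial, and that it is the schematic closure of
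\[
Y\cap\IG^n=\pi^{-1}(X\cap\IG^m).
\]
Hence $Y$ is the proper transform of $X^\pure$. By part (2) of the lemma, $Y_\rd=V(y_1,\ldots,y_{r_a})$ near $q$. This is smooth and transversal to the orbit of $q$, which is locally $V(z_i\mid i\in I)$.

(2) We have $|S|\leq2a$. Each maximal cone of $\Sigma$ has the form
\[
\sigma=\{w\in\IR^m_{\geq0}\mid u_1\cdot w\leq u_2\cdot w\leq\cdots\}
\]
for an enumeration $u_1,u_2,\ldots$ of $S$. Each ray is determined by $m-1$ hyperplanes, chosen among the $m$ coordinate hyperplanes and the at most $a(2a-1)$ cutting hyperplanes. This gives the two bounds. Throughout the interior of $\sigma$, each $f_j$ has one fixed term of strictly least weight. The product of these terms is the term of strictly least weight in $f_1\cdots f_a$. So $\sigma$ lies in a cone of $\Sigma_f$.

On $U_\sigma$ we have $z^{\hat u_1}\mid z^{\hat u_2}\mid\cdots$. By Proposition~\ref{Prop:factor}, each $\mu_j:=\mu_{f_j}$ is a unit times one of these monomials. Renumber the $f_j$ so that $\mu_1\mid\cdots\mid\mu_a$ on $U_\sigma$, and put $\mu_{a+1}=0$. At any point of $U_\sigma$, the $\mu_j$ that do not vanish form an initial segment $\mu_1,\ldots,\mu_k$. Hence, as sets,
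\begin{equation}\label{Eq:union}
\pi^{-1}(X)\cap U_\sigma=\bigcup_{k=0}^{a}V(f_1',\ldots,f_k',\mu_{k+1}).
\end{equation}

Let $q\in U_\sigma$ be a closed point. Take $b\geq0$ maximal such that $f_1',\ldots,f_b'$ vanish at $q$, and apply Lemma~\ref{Lem:local}(2) to these binomials. The sets in \eqref{Eq:union} with $k>b$ miss $q$. Near $q$, the others are
\[
V(y_1,\ldots,y_{r_k},\mu_{k+1}),
\]
where $\mu_{k+1}$ is zero or a unit times a monomial in the $z_i$, $i\in I$. So the ideal of $\pi^{-1}(X)_\rd$ in $\cO_{U,q}$ is an intersection of ideals generated by subsets of one regular system of parameters. In other words, $\pi^{-1}(X)_\rd$ is a union of coordinate subspaces at $q$. The minimal ideals in this intersection define the irreducible components through $q$, which are therefore smooth at $q$.
\end{proof}

\begin{Rk}
The proof of simple normal position uses only that $\Sigma$ subdivides $\Sigma_f$ and that the $\mu_j$ are totally ordered by divisibility on each chart. It thus applies equally to the fan of \cite[Section~6]{AS}, which is built to have these properties and is in general coarser than ours.
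\end{Rk}

\end{document}
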